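\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsfonts,mathtools}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title[Quantitative marked length spectrum rigidity: a short proof]
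{A short proof of quantitative marked length spectrum rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a closed negatively curved manifold $M$ whose marked length spectrum
agrees, up to a factor $1\pm\eps$, with that of a locally symmetric space $N$.
Butt proved that in dimension $n\geq 3$ there is then a diffeomorphism $M\to N$
whose distortion is bounded by a power of $\eps$. We give a short proof, which
yields every exponent below $1/(n+2)$ and needs no bound on the derivative of
the curvature. The comparison of volumes and the diffeomorphism both come from
one explicit series over the fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

On a closed negatively curved manifold $(M,g)$, each nontrivial element $\gamma$
of the fundamental group is freely homotopic to exactly one closed geodesic. Its
length $\LL_g(\gamma)$, viewed as a function of $\gamma$, is the marked length
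spectrum of $g$. The Burns--Katok conjecture \cite{BK85} predicts that $\LL_g$
determines $g$ up to isometry. Otal and Croke proved this for surfaces
\cite{Ota90,Cro90}, and Guillarmou--Lefeuvre proved it, with stability
estimates, for nearby metrics \cite{GL19}. When one of the two metrics is locally
symmetric and the dimension is at least 3, it is a theorem of Hamenst\"adt
\cite{Ham99}. She showed that the two volumes are equal and then applied the
entropy rigidity theorem of Besson--Courtois--Gallot \cite{BCG95,BCG96}.

Butt made the last result quantitative \cite[Theorem B]{But25a}: if the ratio of
the two length spectra is close to 1, then the metrics are bi-Lipschitz
equivalent with constant close to 1. In this paper we give a short proof of her
theorem, with a better estimate. The setting is as follows.

\begin{hyp}\label{hyp}
Let $(N,g_0)$ be a closed negatively curved locally symmetric space of dimension
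$n\geq 2$, scaled so that its largest sectional curvature is $-1$. Let $(M,g)$ be
a closed smooth Riemannian $n$-manifold with sectional curvatures in
$[-b^2,-a^2]$, where $0<a\leq b$. Let $f:M\to N$ be a homotopy equivalence such
that
\begin{equation}\label{MLS}
1-\eps\leq\frac{\LL_{g_0}(f_*\gamma)}{\LL_g(\gamma)}\leq 1+\eps
\qquad\text{for all }\gamma\in\pi_1(M)\setminus\{1\}.
\end{equation}
\end{hyp}

\begin{introthm}\label{main}
There are $\eps_0,C>0$, depending only on $(N,g_0)$, $a$ and $b$, with the
following property. If Hypothesis \ref{hyp} holds with $0<\eps\leq\eps_0$, then
$f$ is homotopic to a smooth diffeomorphism $F:M\to N$ such that for all
$v\in TM$,
\[
(1-\eta)\|v\|_g\leq\|dF(v)\|_{g_0}\leq(1+\eta)\|v\|_g,
\qquad\text{where }\eta=C\eps^{\frac1{n+2}}|\log\eps|^{\frac32}.
\]
\end{introthm}

For $n\geq3$, Mostow rigidity \cite{Mos73} shows that the constants depend only
on $\Gamma=\pi_1(N)$, $a$ and $b$. Butt assumes in addition bounds on the diameter
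and injectivity radius, a bound $R$ on the covariant derivative of the curvature
tensor of $g$, and that the curvatures of $g_0$ also lie in $[-b^2,-a^2]$. She
obtains $\eta=C\eps^\alpha$ for
\[
\alpha<(1-\eps)\,\frac{a^2}{b}\,\frac{\min(2a/b,1)^2}{16n}.
\]
Her hypotheses give $a\leq1\leq b$, so $\alpha<1/(16n)$. Thus Theorem \ref{main}
contains her theorem.

\begin{rem}
In this comparison we follow two conventions which are used in the proof in
\cite[Section 3]{But25a} but are not displayed in the statement there. Both are
necessary.

First, the scale of $g_0$ is fixed. Rescaling both metrics changes neither
\eqref{MLS} nor the conclusion, so Theorem \ref{main} holds at every scale. But
rescaling can make $a^2/b$ arbitrarily large, and the example
$g=(1+\eps)^2g_0$ rules out exponents greater than 1.

Second, $\eps_0$ depends on $n$ and $\Gamma$, although it is written
$\eps_0(a,b,R)$ in \cite[Theorem B]{But25a}. To see why it must, recall that
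Farrell and Jones \cite{FJ89} modify a stably parallelizable hyperbolic
7-manifold $N$ inside one embedded ball of fixed radius, and obtain a negatively
curved manifold which is not diffeomorphic to $N$. Make this modification in
finite covers of $N$ with injectivity radius $\rho\to\infty$. Then $a,b,R$ stay
fixed. A closed geodesic travels at least $2\rho-O(1)$ between visits to the ball,
so \eqref{MLS} holds with $\eps=O(1/\rho)$.
\end{rem}

\begin{rem}
Letting $\eps\to0$ in Theorem \ref{main} recovers Hamenst\"adt's rigidity theorem.
The case $n=2$ was treated by a different method in \cite{But25b}, with exponent
$1/8$.
\end{rem}

As in \cite{Ham99,But25a}, the main step is to compare the volumes.

\begin{introthm}\label{vol}
Under the hypotheses of Theorem \ref{main},
\[
\left|\frac{\Vol(N)}{\Vol(M)}-1\right|\leq C\eps\,|\log\eps|^{\frac{n+1}2}.
\]
\end{introthm}

The volume estimate takes up most of \cite{But25a}, where it is proved for all $N$
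with $C^1$ Anosov splitting. That proof compares cross-ratios, estimates the
Liouville currents of small cubes, builds an orbit equivalence with controlled
time change, and approximately tiles the unit tangent bundle by flow boxes. We
need none of these steps, nor the H\"older regularity of the Anosov splitting. We
also do not use Patterson--Sullivan measures of $g$ or the determinant
inequalities of \cite{BCG95}. Apart from comparison geometry and classical
formulas for $\tilde N$, we quote only the specification property of the geodesic
flow of $N$ and a general inequality for isometries of hyperbolic spaces, which
serves to choose a base point.

\subsection*{Outline}
In Section \ref{sec:vol} we define a function $u(x,\xi)$ on
$\tilde M\times\partial\tilde N$ by the series \eqref{u}. It transforms under
$\Gamma$ like the Busemann function of $g_0$, and $|\nabla_xu|\leq(1+\eps)^2$. The
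transformation law forces $u$ to decrease at almost this maximal rate along closed
geodesics of $g$, and hence along all geodesics. So $\xi\mapsto\nabla_xu(x,\xi)$
parametrizes a hypersurface close to the unit sphere of $T_x\tilde M$, and
convexity in $\xi$ bounds its area. By Stokes' theorem, the signed volumes enclosed
by these hypersurfaces integrate over $M$ to a fixed multiple of $\Vol(N)$. This
proves Theorem \ref{vol}. In Section \ref{sec:bar} we define $F$ as a barycenter
built from $u$. Its Jacobian is at most $(1+\eps)^{2n}$, and Theorem \ref{vol}
forces near equality.

Several of these ideas have earlier sources. The plan of combining a volume
estimate with a barycenter map is that of \cite{Ham99,BCG96}, and the final passage
from an integral bound to a pointwise one follows \cite{But25a}. The function $u$
is a smoothed form of the usual formula for Lipschitz extensions, which is used for
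a similar purpose in \cite{BI13}. It plays the role of a sub-action in ergodic
optimization \cite{LT05}. Lemma \ref{stokes} is an invariance argument of
Godbillon--Vey type. Croke and Kleiner used such an argument for $C^1$ conjugacies
\cite{CK94}, and Reznikov expressed the volume through bodies bounded by Busemann
functions when the boundary action is regular enough \cite[Section 4.5]{Rez00}.
The exponentially weighted barycenter and its Jacobian bound are due to Burago and
Ivanov for real hyperbolic space \cite{BI13} and to Ruan for the other symmetric
spaces \cite{Rua22}; see also \cite{Bis17}. We prove what we need about it.

\section{Volume estimate}\label{sec:vol}

We identify $\pi_1(M)$ with $\Gamma=\pi_1(N)$ using $f_*$, so that $\Gamma$ acts on
both universal covers $\tilde M$ and $\tilde N$. Throughout the paper, $C$ denotes
a positive constant which depends only on $(N,g_0),a,b$ and may change from one
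occurrence to the next. We assume $\eps$ is small in terms of the same data, and we
put
\[
\Lambda=|\log\eps|\geq1.
\]
Geodesics have unit speed. The axis of $\gamma\in\Gamma\setminus\{1\}$ is oriented
from its repelling fixed point $\gamma^-$ to its attracting fixed point $\gamma^+$.

\subsection{Busemann functions of the symmetric space}

Let $k=1,2,4$ or $8$ according as $\tilde N$ is a real, complex, quaternionic or
Cayley hyperbolic space. Spaces of constant curvature count as real, so
$k\leq n/2$. For a unit vector $v\in T\tilde N$, let $P_v$ be the orthogonal
projection onto the $k$-dimensional space spanned by $v$ and the vectors $z\perp v$
which span with $v$ a plane of curvature $-4$. Vectors orthogonal to this space
span with $v$ a plane of curvature $-1$. In terms of the curvature tensor of $g_0$,
\begin{equation}\label{P}
3\la P_vz,z\ra=-\mathcal R(v,z,z,v)-|v|^2|z|^2+4\la v,z\ra^2.
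\end{equation}
In particular, $P_v$ is quadratic in $v$, and $\la P_vz,z\ra=\la P_zv,v\ra$ for
unit vectors $v,z$.

Fix $y_0\in\tilde N$ and write $|\gamma|=d(y_0,\gamma y_0)$. We identify
$S=\partial\tilde N$ with the unit sphere at $y_0$, with its round distance $d_S$
and its round probability measure $\nu$. The action of $\Gamma$ on $S$ is smooth.
Let $B(y,\xi)$ be the Busemann function which vanishes at $y_0$ and decreases
towards $\xi$. We use the classical formulas
\begin{gather}
B(\gamma y,\gamma\xi)=B(y,\xi)+B(\gamma y_0,\gamma\xi),\label{cocycle}\\
\Hess B+2\,v\otimes v=I+P_v,\qquad v=\nabla B(y,\xi),\label{hessB}\\
e^{2B(\exp_{y_0}(tz),\,\xi)}
=\cosh^2t-\la z,\xi\ra\sinh2t+\la P_z\xi,\xi\ra\sinh^2t,\qquad|z|=1.\label{poisson}
\end{gather}
In the real and complex ball models, \eqref{poisson} is the formula
$e^{B}=|\cosh t-(z,\xi)\sinh t|$, where $(\cdot,\cdot)$ is the Euclidean or
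Hermitian product. The other cases follow because $z$ and $\xi$ are tangent to a
totally geodesic complex hyperbolic plane \cite[Chapter IX, \S3]{Hel78}.

The volume growth rate of $\tilde N$ is $h=n+k-2$, so
$\sum_\gamma e^{-(h+1)|\gamma|}\leq C$. The visual measures are
$\nu_y=e^{-hB(y,\cdot)}\nu$, and they satisfy $\gamma_*\nu_y=\nu_{\gamma y}$.

\subsection{Coarse comparison and closed geodesics}

We quote two results.
\begin{enumerate}
\item[(S)] \emph{Specification} (\cite{Bow72}; see also \cite[Section 18.3]{KH95}).
There is $\tau=\tau(N,g_0)$ such that for every geodesic segment
$c:[0,L]\to\tilde N$ there is $\gamma\neq1$ with
$L\leq\LL_{g_0}(\gamma)\leq L+\tau$ whose axis $c_\gamma$, suitably parametrized,
satisfies $d(c(t),c_\gamma(t))\leq1$ on $[0,L]$.
\item[(D)] \emph{Joint displacement} \cite[Theorem 1.4]{BF21}.
If $\Sigma$ is a finite set of isometries of a geodesic $\delta$-hyperbolic space,
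then
\[
\inf_x\max_{s\in\Sigma}d(x,sx)\leq\max_{s\in\Sigma\cup\Sigma^2}\ell(s)+C_0\delta,
\]
where $\ell$ is the stable translation length and $C_0$ is an absolute constant.
\end{enumerate}

The first lemma chooses a base point in $\tilde M$. See \cite{CR24} for more general
comparisons of this kind.

\begin{lem}\label{qi}
There is $x_0\in\tilde M$ such that for all $\gamma\in\Gamma$,
\[
d(x_0,\gamma x_0)\leq C|\gamma|\qquad\text{and}\qquad
|\gamma|\leq(1+\eps)\,d(x_0,\gamma x_0)+C.
\]
\end{lem}

\begin{proof}
Fix a finite generating set $\Sigma$ of $\pi_1(N)$. The space $\tilde M$ is
$\delta$-hyperbolic with $\delta=\delta(a)$, and $\LL_g\leq2\LL_{g_0}$. So (D) gives
a point $x_0$ which each element of $\Sigma$ moves by at most $C$. The word length
of $\gamma$ is at most $C|\gamma|$, and the first inequality follows.

Next apply (S) to the segment from $y_0$ to $\gamma y_0$. We obtain $\beta\in\Gamma$
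with $|\gamma|\leq\LL_{g_0}(\beta)$ and $d(\beta y_0,\gamma y_0)\leq\tau+2$. By the
first inequality, $d(\beta x_0,\gamma x_0)\leq C$. Hence
\[
|\gamma|\leq(1+\eps)\LL_g(\beta)\leq(1+\eps)\,d(x_0,\beta x_0)
\leq(1+\eps)\,d(x_0,\gamma x_0)+C.\qedhere
\]
\end{proof}

Thus $\gamma y_0\mapsto\gamma x_0$ is a quasi-isometric embedding with constants at
most $C$. Since $M$ is compact, it induces an equivariant homeomorphism of
boundaries, by which we identify $\partial\tilde M$ with $S$. By the Morse lemma
\cite[Theorem III.H.1.7]{BH99}, every complete geodesic of $\tilde M$ stays within
$C$ of $\Gamma x_0$, so $\diam M\leq C$. Let $\Omega\subset\tilde M$ be the closed
ball of radius $\diam M+1$ about $x_0$.

\begin{lem}\label{closing}
Let $c$ be a geodesic of $\tilde M$ with $c(0)\in\Omega$. There is $\gamma\in\Gamma$
with $1\leq\LL_g(\gamma)\leq C\Lambda$ whose axis $c_\gamma$ in $\tilde M$, suitably
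parametrized, satisfies
\[
d(c(t),c_\gamma(t))\leq\eps\ \text{ for }t\in[0,1],\qquad
d_S(c(\infty),\gamma^+)\leq\eps.
\]
\end{lem}

\begin{proof}
By Lemma \ref{qi} and \cite[Chapter 5, Proposition 15]{GH90}, Gromov products of
boundary points satisfy
\begin{equation}\label{gp}
(\xi\,|\,\xi')_{y_0}\leq C(\xi\,|\,\xi')_{x_0}+C.
\end{equation}
Let $\xi^\pm=c(\pm\infty)$. Then $(\xi^-|\,\xi^+)_{y_0}\leq C$, so the geodesic
$\bar c$ of $\tilde N$ from $\xi^-$ to $\xi^+$ can be parametrized with
$d(\bar c(0),y_0)\leq C$. Applying (S) to $\bar c|_{[-T,T]}$ gives $\gamma$ with
\[
2T\leq\LL_{g_0}(\gamma)\leq2T+\tau,\qquad(\gamma^\pm|\,\xi^\pm)_{y_0}\geq T-C.
\]
As $\tilde N$ has curvature at most $-1$, we get $d_S(\gamma^+,\xi^+)\leq Ce^{-T}$.
By \eqref{gp}, the products $(\gamma^\pm|\,\xi^\pm)_{x_0}$ are at least $T'=T/C-C$.
So the axis of $\gamma$ in $\tilde M$ stays within $C$ of $c$ on $[-T',T']$. By
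comparison with curvature $-a^2$, it is within $Ce^{-aT'}$ of $c$ on $[0,1]$, after
a shift of the parameter. Now take $T$ to be a large multiple of $\Lambda$ and use
\eqref{MLS}.
\end{proof}

\subsection{An approximate Busemann function}

For $\gamma\in\Gamma$, $x\in\tilde M$ and $\xi\in S$, put
\[
B_\gamma(\xi)=B(\gamma y_0,\xi),\qquad
r_\gamma(x)=\frac1b\log\cosh\big(b\,d(x,\gamma x_0)\big).
\]
The function $r_\gamma$ is smooth and differs from $r=d(\cdot,\gamma x_0)$ by at most
$(\log2)/b$. The Hessian comparison $0\leq\Hess r\leq b\coth(br)(g-dr^2)$ gives
\begin{equation}\label{r}
|\nabla r_\gamma|\leq1,\qquad0\leq\Hess r_\gamma\leq b\,(g-dr_\gamma^2).
\end{equation}
Set $\lambda=(1+\eps)^2$ and $p=(h+1)/\eps\geq4$, and define
\begin{equation}\label{u}
u(x,\xi)=\frac1p\log\sum_{\gamma\in\Gamma}e^{p\,u_\gamma(x,\xi)},\qquad
u_\gamma(x,\xi)=B_\gamma(\xi)-\lambda r_\gamma(x).
\end{equation}
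The symbols $\nabla u$ and $\Hess u$ will always refer to the variable $x$.

For $x\in\Omega$, Lemma \ref{qi} gives $\lambda r_\gamma(x)\geq(1+\eps)|\gamma|-C$, so
\begin{equation}\label{sum}
\sum_\gamma e^{p(|\gamma|-\lambda r_\gamma(x))}
\leq e^{Cp}\sum_\gamma e^{-(h+1)|\gamma|}\leq e^{Cp}.
\end{equation}
By \eqref{poisson},
\begin{equation}\label{C2}
\|e^{2B_\gamma}\|_{C^2(S)}\leq Ce^{2|\gamma|}.
\end{equation}
Since $p/2\geq2$, these bounds and \eqref{r} show that the series in \eqref{u}
converges in $C^2$ on $\Omega\times S$, and likewise on any compact set. So $u$ is
$C^2$. Reindexing the sum and using \eqref{cocycle}, we see that
\begin{equation}\label{equiv}
u(x,\xi)-B(y,\xi)\ \text{ is $\Gamma$-invariant on }\tilde M\times\tilde N\times S.
\end{equation}

At each point $(x,\xi)$, the weights $e^{p(u_\gamma-u)}$ form a probability measure on
$\Gamma$. We write $\E$, $\Var$ and $\Cov$ for its mean, variance and covariance. For
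vector-valued $Z$, we set $\Var Z=\E|Z|^2-|\E Z|^2$. Differentiating \eqref{u} in any
of the variables gives
\begin{equation}\label{diff}
\partial u=\E[\partial u_\gamma],\qquad
\partial\partial'u=\E[\partial\partial'u_\gamma]
+p\Cov(\partial u_\gamma,\partial'u_\gamma).
\end{equation}
In particular, for $X\in T_x\tilde M$,
\begin{equation}\label{diffx}
\nabla u=-\lambda\,\E[\nabla r_\gamma],\qquad
\Hess u(X,X)=-\lambda\,\E[\Hess r_\gamma(X,X)]+p\lambda^2\Var(dr_\gamma(X)).
\end{equation}

We first show that $u$ is Lipschitz and semiconvex in $\xi$, uniformly in $\eps$. Fix
finitely many smooth embeddings of the closed unit ball $\mathbb D\subset\R^{n-1}$
into $S$ whose interiors cover $S$. We write $\partial_e$ for the derivative along a
unit vector $e\in\R^{n-1}$ in one of these charts.

\begin{lem}\label{xi}
For $x\in\Omega$ we have $|\partial_eu|\leq C$ and
$p\Var(\partial_eB_\gamma)\leq2\,\partial_e^2u+C$.
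\end{lem}

\begin{proof}
The term $\gamma=1$ of \eqref{u} shows that $u\geq-C$. By Jensen's inequality and
\eqref{sum},
\[
\E\big[e^{2(|\gamma|-B_\gamma)}\big]\leq\E\big[e^{p(|\gamma|-B_\gamma)}\big]^{2/p}
=\Big(e^{-pu}\sum_\gamma e^{p(|\gamma|-\lambda r_\gamma)}\Big)^{2/p}\leq C.
\]
By \eqref{C2}, both $\partial_eB_\gamma$ and
$\partial_e^2B_\gamma+2(\partial_eB_\gamma)^2$ are at most
$Ce^{2(|\gamma|-B_\gamma)}$ in absolute value, so their means are bounded by $C$. Now
\eqref{diff} gives $|\partial_eu|\leq C$ and
\begin{align*}
\partial_e^2u&=\E\big[\partial_e^2B_\gamma+2(\partial_eB_\gamma)^2\big]
-2(\partial_eu)^2+(p-2)\Var(\partial_eB_\gamma)\\
&\geq-C+\tfrac p2\Var(\partial_eB_\gamma).\qedhere
\end{align*}
\end{proof}

Next we show that $\nabla u$ is close to the gradient of the Busemann function of $g$.
Let $w(x,\xi)\in T_x\tilde M$ be the unit vector pointing towards $\xi$.

\begin{prop}\label{grad}
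On all of $\tilde M\times S$ we have
\begin{gather}
\lambda-C\eps\Lambda\leq-\la\nabla u,w\ra\leq|\nabla u|\leq\lambda,\label{grad1}\\
p\Var(\nabla r_\gamma)\leq C\Lambda,\qquad\|\Hess u\|\leq C\Lambda.\label{grad2}
\end{gather}
\end{prop}

\begin{proof}
The bound $|\nabla u|\leq\lambda$ follows from \eqref{r} and \eqref{diffx}. For a
geodesic $c$ of $\tilde M$, define
\[
s_c(t)=\lambda+\frac d{dt}u(c(t),c(\infty))=\lambda\,\E[1-\dot r_\gamma]\geq0,
\]
where dots denote derivatives along $c$. By \eqref{r} and \eqref{diffx},
\[
\dot s_c\geq-\lambda\,\E[\ddot r_\gamma]\geq-\lambda b\,\E[1-\dot r_\gamma^2]
\geq-2b\,s_c.
\]
Therefore $s_c(0)\leq e^{2b}\int_0^1s_c$. To prove \eqref{grad1}, it is enough to show
that $\int_0^1s_c\leq C\eps\Lambda$ for every $c$. By \eqref{equiv} we may assume
$c([0,1])\subset\Omega$.

Let $\gamma$ and $c_\gamma$ be given by Lemma \ref{closing}. Since $\gamma$ fixes
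$\gamma^+$, \eqref{equiv} gives
\[
u(\gamma x,\gamma^+)-u(x,\gamma^+)=B(\gamma y,\gamma^+)-B(y,\gamma^+)
=-\LL_{g_0}(\gamma).
\]
Using $s_{c_\gamma}\geq0$ and the lower bound in \eqref{MLS}, we obtain
\[
\int_0^1s_{c_\gamma}\leq\int_0^{\LL_g(\gamma)}s_{c_\gamma}
=\lambda\LL_g(\gamma)-\LL_{g_0}(\gamma)
\leq(\lambda-1+\eps)\LL_g(\gamma)\leq C\eps\Lambda.
\]
Now $\int_0^1s_c=\lambda+u(c(1),c(\infty))-u(c(0),c(\infty))$, and similarly for
$c_\gamma$. The function $u$ is $\lambda$-Lipschitz in $x$, and by Lemma \ref{xi} it is
$C$-Lipschitz in $\xi$ when $x\in\Omega$. So the two integrals over $[0,1]$ differ by
at most $C\eps$, which proves \eqref{grad1}.

It follows that $\Var(\nabla r_\gamma)\leq1-\lambda^{-2}|\nabla u|^2\leq C\eps\Lambda$.
Since $p\eps=h+1$, this is the first bound in \eqref{grad2}. The second follows from it
by \eqref{r} and \eqref{diffx}.
\end{proof}

\subsection{Proof of the volume estimate}

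For $x\in\tilde M$, consider the $C^1$ map
\[
\Phi_x:S\to T_x\tilde M,\qquad\Phi_x(\xi)=\nabla u(x,\xi).
\]
By \eqref{grad1}, its image lies in a thin shell around the unit sphere. It could still
wind many times around points of this shell, so to estimate the signed volume it
encloses we need a bound on its area.

\begin{lem}\label{area}
The $(n-1)$-dimensional area of $\Phi_x$, counted with multiplicity, is at most
$C\Lambda^{(n-1)/2}$.
\end{lem}

\begin{proof}
By \eqref{equiv} we may assume $x\in\Omega$. We work in one chart $\mathbb D$. Let
$U(\xi)=u(x,\xi)+C|\xi|^2$. If $C$ is large enough, Lemma \ref{xi} shows that the
Euclidean Hessian $D^2U$ is positive definite and that
$p\Var(\partial_eB_\gamma)\leq2\,\partial_e^2U$. The mixed derivatives of $u_\gamma$
vanish, so \eqref{diff} gives
$\partial_e\Phi_x=-p\lambda\Cov(\nabla r_\gamma,\partial_eB_\gamma)$. By
Cauchy--Schwarz and \eqref{grad2},
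\[
|\partial_e\Phi_x|^2\leq\lambda^2\cdot p\Var(\nabla r_\gamma)\cdot
p\Var(\partial_eB_\gamma)\leq C\Lambda\,\partial_e^2U
\]
for every $e$. Hence the area element of $\Phi_x$ is at most
$(C\Lambda)^{(n-1)/2}(\det D^2U)^{1/2}$. The gradient map $DU$ is injective because $U$
is strictly convex, and $|DU|\leq C$ by Lemma \ref{xi}. Thus
$\int_{\mathbb D}\det D^2U=\Vol(DU(\mathbb D))\leq C$, and so
$\int_{\mathbb D}(\det D^2U)^{1/2}\leq C$.
\end{proof}

For the rest of this section we keep the function $u$ but pass to a subgroup of $\Gamma$
of finite index which preserves orientations of $\tilde M$ and $\tilde N$, and hence of
$S$. This does not change $\Vol(N)/\Vol(M)$. On an oriented Euclidean $n$-space, let
$\sigma$ be the constant multiple of the $(n-1)$-form
$z\mapsto\det(z,\cdot,\dots,\cdot)$ whose integral over the unit sphere is 1.

\begin{lem}\label{stokes}
Let $\phi\in C^2(\tilde M\times S)$ be such that $\phi(x,\xi)-B(y,\xi)$ is
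$\Gamma$-invariant, and put $V_\phi(x)=\int_S(\nabla\phi(x,\cdot))^*\sigma$. Then
$\left|\int_MV_\phi\right|=\Vol(N)$.
\end{lem}

\begin{proof}
Write $d=d_x+d_\xi$ on $\tilde M\times S$. The 1-form $\theta=d_x\phi$ is
$\Gamma$-invariant, so it descends to the closed oriented manifold
$E=(\tilde M\times S)/\Gamma$. If $\theta=\sum_i\phi_ie^i$ in an orthonormal coframe at
$x$, then $d\theta=d_\xi d_x\phi=\sum_id_\xi\phi_i\wedge e^i$. Expanding the product
gives
\begin{equation}\label{gv}
\int_E\theta\wedge(d\theta)^{n-1}=c_n\int_MV_\phi,
\end{equation}
where $c_n\neq0$ depends only on $n$.

We may assume $f$ is smooth. Let $\tilde f$ be its equivariant lift and put
$\phi_0(x,\xi)=B(\tilde f(x),\xi)$, which satisfies the hypothesis of the lemma. The map
$\nabla\phi_0(x,\cdot)$ is a diffeomorphism of $S$ onto the unit sphere at $\tilde f(x)$,
followed by the adjoint of $d\tilde f_x$. So $V_{\phi_0}=\pm\det df$, with a sign
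independent of $x$. As $f$ has degree $\pm1$, the lemma holds for $\phi_0$.

In general, $\psi=\phi-\phi_0$ is a function on $E$. By $C^2$ approximation we may assume
it is smooth. Let $\theta_t=d_x(\phi_0+t\psi)$. Integrating by parts,
\[
\frac d{dt}\int_E\theta_t\wedge(d\theta_t)^{n-1}
=n\int_Ed_x\psi\wedge(d\theta_t)^{n-1}
=n\int_Ed\psi\wedge(d\theta_t)^{n-1}=0.
\]
The second equality holds because $d_\xi\psi\wedge(d\theta_t)^{n-1}$ has degree $n$ along
the $(n-1)$-dimensional factor $S$, and the third is Stokes' theorem. So \eqref{gv} takes
the same value for $\phi$ and $\phi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vol}]
By \eqref{grad1}, the map $\hat\Phi_x=\Phi_x/|\Phi_x|$ makes an acute angle with
$-w(x,\cdot)$, which is a homeomorphism of $S$ onto the unit sphere at $x$. The two maps
are therefore homotopic, and $\int_S\hat\Phi_x^*\sigma=\pm1$. By continuity the sign does
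not depend on $x$. Since $\hat\Phi_x^*\sigma=|\Phi_x|^{-n}\Phi_x^*\sigma$, it follows
from \eqref{grad1} and Lemma \ref{area} that
\[
|V_u(x)\mp1|\leq\sup_S\big|1-|\Phi_x|^{-n}\big|\int_S|\Phi_x^*\sigma|
\leq C\eps\Lambda\cdot\Lambda^{(n-1)/2}.
\]
Integrate over $M$ and apply Lemma \ref{stokes} with $\phi=u$.
\end{proof}

\section{Estimates for the barycenter map}\label{sec:bar}

\subsection{Construction of the map}

Let $q=h+2=n+k$. For $x\in\tilde M$ and $y\in\tilde N$, set
\[
W(x,y)=\int_Se^{q(B(y,\xi)-u(x,\xi))}\,d\nu_y(\xi)
=\int_Se^{2B(y,\xi)-q\,u(x,\xi)}\,d\nu(\xi).
\]
The first expression and \eqref{equiv} show that $W$ is $\Gamma$-invariant. The second
expression and \eqref{hessB} show that $W(x,\cdot)$ has positive definite Hessian. It is
also proper, because $\int_Se^{2B(y,\xi)}d\nu\geq\cosh^2d(y_0,y)$ by \eqref{poisson}. So
$W(x,\cdot)$ has a unique critical point $F(x)$. The map $F:\tilde M\to\tilde N$ is
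equivariant, and it is $C^2$ by the implicit function theorem. It descends to a map
$F:M\to N$ which is homotopic to $f$ along geodesics.

Write $v=v(x,\xi)=\nabla B(F(x),\xi)$, and let $m=m_x$ be the probability measure on $S$
proportional to $e^{2B(F(x),\xi)-q\,u(x,\xi)}\nu$. The equation defining $F$ is
$\int v\,dm=0$. Differentiating it and using \eqref{hessB} gives
\begin{equation}\label{KG}
K\circ dF=G,\qquad\text{where}\quad K=\frac nq\Big(I+\int P_v\,dm\Big),\quad
G(X)=n\int\la\nabla u,X\ra\,v\,dm.
\end{equation}

\subsection{Lipschitz bounds for $F$ and $dF$}

\begin{lem}\label{lip}
We have $\|dF\|\leq C$ and $\|\nabla dF\|\leq C\Lambda$.
\end{lem}

\begin{proof}
The first bound holds because $K\geq\frac nqI$ and $\|G\|\leq n\lambda$. Now
differentiate $K$ and $G$ covariantly in $x$. The derivative of $v$ is
$\Hess B\circ dF$, which is bounded by $C$. So is the derivative of $P_v$, by \eqref{P}
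and because $\mathcal R$ is parallel. The function $2B(F(x),\xi)-q\,u(x,\xi)$ has
gradient at most $C$, and hence so does $\log(dm_x/d\nu)$. Finally,
$\|\Hess u\|\leq C\Lambda$ by \eqref{grad2}. Thus
$\|\nabla K\|+\|\nabla G\|\leq C\Lambda$, and the second bound follows from
$dF=K^{-1}G$.
\end{proof}

\subsection{Upper bound for the Jacobian}

Define functions on $M$ by
\[
J=\lambda^{-n}|\Jac F|,\qquad\Delta=\|dF^*dF-\lambda^2I\|,
\]
where the star denotes the adjoint.

\begin{prop}\label{jac}
At every point, $J\leq1$ and $\Delta^2\leq C(1-J)$.
\end{prop}

\begin{proof}
Let $H=n\int v\otimes v\,dm$. It has trace $n$, and it is positive definite because $m$
has full support. Put $Q=\lambda^{-1}H^{-1/2}G$, so that
\begin{equation}\label{factor}
dF=\lambda K^{-1}H^{1/2}Q.
\end{equation}
By Cauchy--Schwarz, $\la GX,z\ra^2\leq\la Hz,z\ra\cdot n\int\la\nabla u,X\ra^2dm$ for all
$X$ and $z$. Hence $\lambda^2|QX|^2\leq n\int\la\nabla u,X\ra^2dm$. Summing over an
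orthonormal basis and using $|\nabla u|\leq\lambda$, we get $\tr Q^*Q\leq n$. By the
arithmetic-geometric mean inequality, $\det H\leq1$ and $\det Q^*Q\leq1$.

Let $e_j$ be an orthonormal eigenbasis of $H$, with eigenvalues $\mu_j$. Since $P_v$ is
quadratic in $v$, the integral $\int P_v\,dm$ is a linear function of $H$, and
\begin{equation}\label{Kformula}
K=\frac nqI+\frac1q\sum_j\mu_jP_{e_j}.
\end{equation}
Moreover $\sum_jP_{e_j}=kI$, since
$\sum_j\la P_{e_j}z,z\ra=\sum_j\la P_ze_j,e_j\ra=k$ for every unit vector $z$. Let $z_i$
be an orthonormal eigenbasis of $K$, with eigenvalues $\kappa_i$. Then the matrix
$\pi_{ij}=\frac1k\la P_{e_j}z_i,z_i\ra$ is doubly stochastic. As $q=n+k$, the weighted
arithmetic-geometric mean inequality gives
\[
\kappa_i=\frac nq+\frac kq\sum_j\pi_{ij}\mu_j\geq\prod_j\mu_j^{k\pi_{ij}/q}.
\]
Multiplying over $i$ and using $k/q\leq1/3$, we find
$\det K\geq(\det H)^{k/q}\geq(\det H)^{1/3}$. By \eqref{factor},
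\begin{equation}\label{J}
J\leq(\det H)^{1/6}(\det Q^*Q)^{1/2}\leq1.
\end{equation}

For the second claim we may assume $J\geq1/2$, since $\Delta\leq C$ by Lemma \ref{lip}.
Let $Z$ be either $H$ or $Q^*Q$. Then $\tr Z\leq n$, and $\det Z\geq J^6$ by \eqref{J}.
Applying the inequality $(t-1)^2\leq C(t-1-\log t)$, valid on $(0,n]$, to the eigenvalues
of $Z$ gives
\[
\|Z-I\|^2\leq C(\tr Z-n-\log\det Z)\leq C(1-J).
\]
By \eqref{Kformula}, $K-I=\frac1q\sum_j(\mu_j-1)P_{e_j}$. So $H$, $K$ and $Q^*Q$ are all
within $C\sqrt{1-J}$ of the identity. Since $\|K^{-1}\|\leq q/n$, the same is true of
$K^{-1}H^{1/2}$, and the claim follows from \eqref{factor}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
A homotopy equivalence of closed manifolds is surjective, so
$\int_M|\Jac F|\geq\Vol(N)$. By Proposition \ref{jac} and Theorem \ref{vol},
\begin{equation}\label{L2}
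\int_M\Delta^2\leq C\big(\Vol(M)-\lambda^{-n}\Vol(N)\big)\leq C\eps\Lambda^{(n+1)/2}.
\end{equation}
Let $\Delta_0=\max_M\Delta$. By Lemma \ref{lip}, $\Delta_0\leq C$ and $\Delta$ is
$C\Lambda$-Lipschitz. So $\Delta\geq\Delta_0/2$ on a ball of radius
$\Delta_0/(C\Lambda)$. The injectivity radius of $M$ is
$\frac12\min\LL_g\geq\frac14\min\LL_{g_0}$, so after increasing $C$ this ball is embedded.
As the curvature is negative, its volume is at least that of a Euclidean ball of the same
radius. Now \eqref{L2} gives $\Delta_0^{n+2}\Lambda^{-n}\leq C\eps\Lambda^{(n+1)/2}$, and
therefore
\[
\|dF^*dF-I\|\leq\Delta_0+\lambda^2-1\leq C\eps^{\frac1{n+2}}\Lambda^{\frac32}
\]
everywhere on $M$.

Replace $F$ by a smooth map sufficiently close to it in the $C^1$ topology. This preserves
the homotopy class, and it preserves the last estimate after doubling $C$. That estimate
gives the required bounds on $\|dF(v)\|_{g_0}$. For $\eps\leq\eps_0$ it also shows that $F$
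is a local diffeomorphism, hence a covering map. Since $F$ induces an isomorphism of
fundamental groups, it is a diffeomorphism.
\end{proof}

\end{document}
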